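\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Lcal}{{\mathcal L}}
\newcommand{\Pcal}{{\mathcal P}}
\newcommand{\Qcal}{{\mathcal Q}}
\newcommand{\hD}{\widehat D}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\brho}{{\boldsymbol\rho}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

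\begin{document}

\title{Uniqueness of Polynomial Diffusions\\ without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that every polynomial diffusion given by the existence theorem of Filipovi\'c and Larsson is unique in law, with no linear growth condition on the diffusion matrix. On convex polyhedra and analytic manifolds with corners, existence from every starting point already implies uniqueness. Both results follow from a local uniqueness theorem for diffusions with smooth coefficients, which requires no ellipticity and is proved by Poisson smoothing. We also construct a process that has all the joint moments of geometric Brownian motion but a different law. On state spaces with worse singularities, such as the positive semidefinite cone, uniqueness is obtained until the singular set is reached.
\end{abstract}

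\section{Introduction}

This paper establishes uniqueness in law for polynomial diffusions on piecewise smooth state spaces. A polynomial diffusion has an affine drift $b$ and a diffusion matrix $a$ that is quadratic in the state. Its conditional moments are explicit, and so are the prices of polynomial claims in a model driven by it. Whether $a$ and $b$ also determine the prices of other claims, such as options, is a question of uniqueness in law. The classical Lipschitz theory does not answer it, because $a$ is positive semidefinite only on the state space $E$ and typically has no Lipschitz square root at the boundary.

\citet{FL} construct polynomial diffusions on a large class of semialgebraic sets. Their main uniqueness result, Theorem~4.2, assumes in addition that
\begin{equation}\label{eq:growth}
\|a(x)\|\le C(1+\|x\|)\quad\text{for all }x\in E.
\end{equation}
They also treat dimension one, and systems in which an autonomous component with unique law drives a component with locally Lipschitz dispersion. This leaves out most specifications with quadratic growth on unbounded state spaces. To our knowledge, later general results on uniqueness in law for polynomial diffusions retain compactness or \eqref{eq:growth}; see \citet{LP}, \citet{CGPS} and \citet{GM}. If jumps are allowed, the generator of a polynomial process need not determine its law \citep{KK}.

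Our main result (Theorem~\ref{T:main}) states that a diffusion with smooth coefficients is unique in law as long as it stays in the set of \emph{regular} points of $E$. It has two consequences. First, the hypotheses of the existence theorem of \citet{FL} make every point regular, so that \eqref{eq:growth} can be dropped for their entire class (Theorem~\ref{T:semi}). Second, if $E$ is a convex polyhedron, or is locally analytically diffeomorphic to one, then uniqueness holds whenever there is a solution from each starting point (Theorem~\ref{T:poly}). The diffusion matrix may degenerate anywhere, and the boundary may be reflecting in some places and absorbing in others.

These results are beyond the reach of moment determinacy. In a footnote to their Section~4, \citet{FL} ask whether another process can have all the joint moments of geometric Brownian motion. We show that it can (Theorem~\ref{T:gbm}). Our uniqueness proof instead observes two solutions through Poisson variables whose intensities are large multiples of the constraint functions, and shows that in the limit these observations cannot tell the solutions apart.

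We do not prove uniqueness on an arbitrary closed state space, nor do we know of a counterexample. What is left open is the behavior at points such as cusps, or matrices of corank at least two in the positive semidefinite cone; see Section~\ref{S:singular}.

The closest earlier work outside the polynomial class comes from population biology. \citet{Ethier} treats Wright--Fisher diffusions with smooth drift. \citet{ABBP} and \citet{EM} treat orthants and manifolds with corners, respectively, for operators that are elliptic in the interior and whose normal variance vanishes to exactly first order at each face. \citet{DP}, \citet{BP} and \citet{Kliem} allow the further degeneracy found in catalytic branching networks, for diagonal $a$ and under strict positivity conditions on the drift; for pathwise uniqueness in the cyclic case see \citet{XX}. Several of these papers allow much rougher coefficients than we do. Our proof uses three known ideas. Poisson mixing intertwines square-root diffusions with birth and death processes; see \citet{KR} and \citet{MP}. Uniqueness for a forward equation can be proved by smoothing it and estimating a commutator \citep{DL}, if necessary with the help of the dissipation \citep{LL}. Two positive solutions can be compared through their relative density; see \citet{BKRS}.

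Section~\ref{S:def} defines regular points, and Section~\ref{S:mom} treats joint moments. Section~\ref{S:uni} contains the uniqueness theorems, which are applied to specific state spaces in Section~\ref{S:ex}. The longer proofs are in the appendix.

We write $\S^d$ for the symmetric $d\times d$ matrices and $\S^d_+$ for the positive semidefinite ones. Smooth means $C^\infty$, analytic means real analytic, and submanifolds are embedded. Square roots of vectors are taken componentwise. The constant $C$ may change from line to line.

\section{Definition of regular points}\label{S:def}

Let $a:\R^d\to\S^d$ and $b:\R^d\to\R^d$ be smooth, let $E\subseteq\R^d$ be closed, and let $\sigma$ be continuous with $\sigma\sigma^\top=a$ on $E$. By a \emph{solution} we mean an $E$-valued weak solution, defined for all $t\ge0$, of
\begin{equation}\label{eq:SDE}
\d X_t=b(X_t)\,\d t+\sigma(X_t)\,\d W_t.
\end{equation}
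\emph{Uniqueness in law} means that solutions with the same initial law have the same law. In the \emph{polynomial case}, the entries of $a$ and $b$ are polynomials of degree at most two and one, respectively. We write
\[
\Gcal f=\tfrac12\tr(a\,\nabla^2f)+b^\top\nabla f,\qquad \Gamma(f,g)=\nabla f^\top a\,\nabla g.
\]
The following is a local form of \citet[Theorem~5.1]{FL}.

\begin{lemma}\label{L:nec}
Suppose there is a solution starting from $x\in E$. If $p$ is smooth near $x$, nonnegative on $E$ near $x$, and $p(x)=0$, then $a\nabla p(x)=0$ and $\Gcal p(x)\ge0$.
\end{lemma}

\begin{proof}
For every $c>0$, the function $f=cp^2-p$ has a local maximum over $E$ at $x$. It\^o's formula gives $0\ge\Gcal f(x)=c\,\Gamma(p,p)(x)-\Gcal p(x)$. The claim follows since $c$ is arbitrary and $a(x)\in\S^d_+$.
\end{proof}

\begin{definition}\label{D:reg}
A point $x_0\in E$ is \emph{regular} if there are an open neighborhood $O$ of $x_0$, a smooth submanifold $M\subseteq O$, and smooth functions $p_1,\dots,p_k$ on $O$ vanishing at $x_0$, where $k\ge0$, such that
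\[
E\cap O=\{x\in M: p_1(x)\ge0,\dots,p_k(x)\ge0\}
\]
and the following conditions hold:
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} some tangent vector $w$ of $M$ at $x_0$ satisfies $\nabla p_i(x_0)^\top w>0$ for all $i$;
\item\label{R2} on $M$ we have $a\nabla p_i=p_ih_i$ for all $i$ and $\Gamma(p_i,p_j)=c_{ij}p_ip_j$ for all $i\ne j$, with smooth $h_i$ and $c_{ij}=c_{ji}$;
\item\label{R3} $\Gcal p_i\ge-\beta p_i$ on $E\cap O$ for all $i$ and some constant $\beta\ge0$.
\end{enumerate}
The set of points of $E$ that are not regular is denoted by $\Sigma$.
\end{definition}

Condition \ref{R1} excludes cusps, but does not require the gradients $\nabla p_i$ to be linearly independent. Conditions \ref{R2} and \ref{R3} are quantitative versions of the conclusions of Lemma~\ref{L:nec}. All points of $E$ near a regular point are regular, as one sees by discarding the inactive constraints. Thus $\Sigma$ is closed.

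\section{Joint moments}\label{S:mom}

The lognormal distribution is not determined by its moments \citep{Heyde}. The indeterminacy persists when moments at all times are prescribed jointly.

\begin{theorem}\label{T:gbm}
Let $S_t=\exp(ct+\varsigma B_t)$, where $B$ is a Brownian motion, $c\in\R$ and $\varsigma>0$. There are two mutually singular laws of continuous positive processes under each of which all joint moments agree with
\[
\E\big[S_{s_1}^{\alpha_1}\cdots S_{s_l}^{\alpha_l}\big],\qquad l\in\N,\quad \alpha_i\in\N_0,\quad s_i\ge0.
\]
Neither of them is the law of $S$.
\end{theorem}

\begin{proof}
For $j\ge0$ put $t_j=(j+1)^{-1/2}$, $\tau_j=t_j-t_{j+1}$, $\Delta_j=B_{t_j}-B_{t_{j+1}}$, and
\[
Z_j=\sign(j\varsigma\tau_j-\Delta_j).
\]
Exponential tilting by $\e^{j\varsigma\Delta_j}$ makes $\Delta_j$ Gaussian with mean $j\varsigma\tau_j$, so $\E[Z_j\e^{j\varsigma\Delta_j}]=0$. Moreover, $\P(Z_j\ne1)\le\exp(-j^2\varsigma^2\tau_j/2)$ is summable, because $j^2\tau_j\sim\sqrt j/2$. Hence $Z=\prod_{j\ge0}Z_j$ is almost surely well defined, takes the values $\pm1$, and is a function of the path of $S$.

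A monomial $\Pi=S_{s_1}^{\alpha_1}\cdots S_{s_l}^{\alpha_l}$ is a constant multiple of $\exp(\varsigma\int_0^\infty\phi\,\d B)$, where $\phi=\sum_i\alpha_i{\bf 1}_{[0,s_i]}$ is bounded, nonincreasing and $\N_0$-valued. Let $j$ be the smallest index with $\phi(t_{j+1})\le j$. By minimality $\phi(t_j)\ge j$, and therefore $\phi=j$ on $[t_{j+1},t_j]$. It follows that $Z\Pi$ is the product of $Z_j\e^{j\varsigma\Delta_j}$ and an independent integrable random variable. Thus $\E[Z\Pi]=0$ for every monomial, including $\Pi=1$. The laws of $S$ under the probability measures $(1+Z)\,\d\P$ and $(1-Z)\,\d\P$ have the stated properties.
\end{proof}

\section{Uniqueness}\label{S:uni}

The main result is proved in Appendix~\ref{A:main}.

\begin{theorem}\label{T:main}
Two solutions of \eqref{eq:SDE} with the same initial law, each stopped when it first hits $\Sigma$, have the same law. In particular, uniqueness in law holds if every point of $E$ is regular.
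\end{theorem}

We first apply it in the setting of \citet[Section~5]{FL}. Let $\Pcal$ and $\Qcal$ be finite sets of polynomials, and let
\begin{equation}\label{eq:E}
M=\{q=0\text{ for all }q\in\Qcal\},\qquad E=M\cap\{p\ge0\text{ for all }p\in\Pcal\}.
\end{equation}
In the polynomial case, their Theorem~5.3 yields a solution for every initial law under the following hypotheses.
\begin{enumerate}
\item[(G1)] The gradients $\nabla q$, $q\in\Qcal$, are linearly independent at each point of $M$.
\item[(G2)] For $p\in\Pcal$, every polynomial vanishing on $M\cap\{p=0\}$ lies in the ideal generated by $\Qcal\cup\{p\}$.
\item[(A0)] $a\in\S^d_+$ on $E$.
\item[(A1)] For $p\in\Pcal$, $a\nabla p=0$ on $M\cap\{p=0\}$ and $\Gcal p>0$ on $E\cap\{p=0\}$.
\item[(A2)] For $q\in\Qcal$, $a\nabla q=0$ and $\Gcal q=0$ on $M$.
\end{enumerate}
Nothing more is needed for uniqueness. The proof is in Appendix~\ref{A:semi}.

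\begin{theorem}\label{T:semi}
In the polynomial case, let $E$ be given by \eqref{eq:E}, and assume {\rm(G1)--(G2)} and {\rm(A0)--(A2)}. Then every point of $E$ is regular. Consequently, for every initial law, \eqref{eq:SDE} has a solution and this solution is unique in law.
\end{theorem}

The strict inequality in (A1) rules out absorption. Under a geometric assumption it is not needed. Call $x_0\in E$ \emph{polyhedral} if some analytic diffeomorphism maps a neighborhood $O$ of $x_0$ onto a ball centered at the origin, $x_0$ to the origin, and $E\cap O$ onto the intersection of the ball with a convex polyhedral cone.

\begin{theorem}\label{T:poly}
Let $a$ and $b$ be analytic, and suppose that \eqref{eq:SDE} has a solution from every starting point in $E$. Then every polyhedral point is regular. In particular, uniqueness in law holds if $E$ is a convex polyhedron or a closed analytic submanifold with corners.
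\end{theorem}

\begin{proof}
Use the diffeomorphism to identify $O$ with the ball. Let $M$ be the part of the linear span of the cone that lies in the ball. Let $p_1,\dots,p_k$ be linear functions that are nonnegative on the cone and cut out its distinct facets $F_1,\dots,F_k$. Any $w$ in the relative interior of the cone satisfies \ref{R1}.

Lemma~\ref{L:nec} gives $a\nabla p_i=0$ and $\Gcal p_i\ge0$ on $F_i\cap O$. This set has nonempty interior in $M\cap\{p_i=0\}$, so by analyticity $a\nabla p_i$ vanishes on all of $M\cap\{p_i=0\}$ and is divisible by $p_i$ on $M$. For $i\ne j$, the function $\Gamma(p_i,p_j)$ vanishes on two distinct hyperplanes of $M$ and is divisible by $p_ip_j$. This proves \ref{R2}.

By the error bound of \citet{Hoffman}, every $x$ in the cone is within distance $Cp_i(x)$ of $F_i$. The nearest point of $F_i$ has norm at most $\|x\|$, and $\Gcal p_i$ is Lipschitz on any smaller ball. This gives \ref{R3} there.
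\end{proof}

Theorem~\ref{T:main} is deduced from the following result about forward equations on the orthant, which is proved in Appendices~\ref{A:poisson} and~\ref{A:orthant}.

\begin{theorem}\label{T:orthant}
Let $\beta\ge0$. Let $\kappa_i$ and $v_{jk}$, $1\le i,j,k\le m$, be $L$-Lipschitz real functions on $\R^m_+$ with
\begin{equation}\label{eq:off}
|v_{jk}(s)|\le L\min(s_j,s_k)\quad\text{for }j\ne k,
\end{equation}
and define
\[
\Hcal f(y)=\frac12\sum_{i,j,k}\sqrt{y_iy_j}\,v_{ik}(\sqrt y)\,v_{jk}(\sqrt y)\,\partial_{ij}f(y)+\sum_i\big(\kappa_i(\sqrt y)^2-\beta y_i\big)\partial_if(y).
\]
Let $(\mu^1_t)_{t\ge0}$ and $(\mu^2_t)_{t\ge0}$ be weakly continuous families of probability measures on a compact subset of $\R^m_+$ such that
\[
\int f\,\d\mu^l_t=\int f\,\d\mu^l_0+\int_0^t\!\!\int\Hcal f\,\d\mu^l_s\,\d s,\qquad f\in C^\infty(\R^m),\quad l=1,2.
\]
If $\mu^1_0=\mu^2_0$, then $\mu^1_t=\mu^2_t$ for all $t\ge0$.
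\end{theorem}

\section{Examples of state spaces}\label{S:ex}

\subsection{Quadric sets}

Let $Q\in\S^d$ be nonsingular and let $E=\{x^\top Qx\le1\}$ or $E=\{x^\top Qx\ge1\}$. The boundary is an analytic hypersurface, so Theorem~\ref{T:poly} gives uniqueness for every polynomial diffusion that can be started from each point of $E$. This includes the whole family
\[
a(x)=(1-x^\top Qx)\alpha+c(x)
\]
of \citet[Proposition~6.1]{FL}, also when $Q$ is indefinite and \eqref{eq:growth} fails.

\subsection{Products of intervals}

The set $[0,1]^m\times\R^n_+\times\R^l$ is a convex polyhedron. In particular, all specifications in \citet[Proposition~6.4]{FL} are unique in law. That paper obtains this for two subfamilies, neither of which allows a term $x_ix_j$ involving two distinct unbounded factors to appear in $a_{jj}$.

Such terms are also the characteristic feature of catalytic branching. More generally, consider
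\[
\d X_{i,t}=b_i(X_t)\,\d t+\sqrt{X_{i,t}\,\gamma_i(X_t)}\,\d W_{i,t},\qquad i=1,\dots,d,
\]
on $E=\R^d_+$, with smooth $b_i$ and $\gamma_i$ such that $\gamma_i\ge0$ on $E$ and $b_i\ge0$ on $E\cap\{x_i=0\}$. Conditions \ref{R1}--\ref{R3} hold for the coordinate functions, so uniqueness in law holds. This covers networks without immigration, and starting points at which a reactant vanishes together with its catalysts. Both are excluded from the main theorems of \citet{BP} and \citet{Kliem}.

\subsection{Sets with singular boundary}\label{S:singular}

Consider the polynomial case, and suppose there is a solution from each point of $E$. If $E=\S^n_+$, then matrices of corank at most one are polyhedral. Hence the law is unique until the corank first exceeds one. Our results say nothing in general about the process after that time.

One case in which they do is when $a(x)=0$ and $b(x)=0$ for all $x\in\Sigma$. A solution starting from such a point has $\E[X_t]=x$, because $b$ is affine. The linear part of $\tr a$ at $x$ then has mean zero, so $\frac{\d}{\d t}\E\|X_t-x\|^2\le C\,\E\|X_t-x\|^2$ and $X$ is constant. Solutions are therefore absorbed in $\Sigma$, and uniqueness in law holds for all time. An example is the Lorentz cone with $b(0)=0$; here $a(0)=0$ by Lemma~\ref{L:nec}.

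\appendix

\section{Poisson smoothing}\label{A:poisson}

Fix a compactly supported probability measure $\mu$ on $\R^m_+$ and a Borel function $\eta$ with $|\eta|\le1$. Let $Y$ have law $\mu$. For $n\in\N$ put $\lambda=nY$, and let $N$ satisfy
\[
\P(N=\nu\mid Y)=\pi_\nu(\lambda):=\prod_{i=1}^m\e^{-\lambda_i}\frac{\lambda_i^{\nu_i}}{\nu_i!},\qquad\nu\in\N_0^m.
\]
Define $g(\nu)=\E[\eta(Y)\mid N=\nu]$, with $g(\nu)=0$ if $\P(N=\nu)=0$. We write
\[
g=g(N),\qquad u=g(N)-\eta(Y),
\]
so that $|g|\le1$ and $\E[u\mid N]=0$. The dependence on $n$ is suppressed.

A sequence of random variables indexed by $n$ is called $O(1)$ if each of its absolute moments is bounded by a constant that depends only on the order of the moment, on $m$, and on the constant $L$ of Theorem~\ref{T:orthant}. It is called $o(1)$ if it is $O(1)$ and tends to zero in $L^2$, and hence in every $L^p$ with $p<\infty$. The same notation applies to sequences of numbers. Both classes are stable under conditional expectation and under multiplication by $O(1)$. Put
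\[
r_i=\sqrt{\lambda_i},\qquad R_i=r_i\vee1,\qquad\rho_i=\sqrt{N_i+1},
\]
and let $\br$ and $\brho$ be the vectors $(r_i)$ and $(\rho_i)$. The usual bounds on central Poisson moments show that
\[
(N_i-\lambda_i)/R_i,\qquad \rho_i-r_i,\qquad \rho_i/R_i,\qquad R_i/\rho_i
\]
are all $O(1)$.

The following operators act on functions $f(Y,N)$ through the second argument, with $e_i$ the $i$th unit vector:
\begin{gather*}
T_if=f(Y,N+e_i),\qquad\nabla_i=T_i-1,\qquad D_i=N_i(1-T_i^{-1}),\\
D_i^*=N_i-\lambda_i-\lambda_i\nabla_i,\qquad\hD_i=D_i/R_i,\qquad\hD_i^*=D_i^*/R_i,\\
D_{ij}=D_iD_j-\delta_{ij}D_i=N_i(N_j-\delta_{ij})T_i^{-1}T_j^{-1}\nabla_i\nabla_j.
\end{gather*}
They commute with functions of $Y$, and operators with different indices commute. Note that $\nabla_iu=\nabla_ig$, and that
\begin{equation}\label{eq:alg}
D_i=N_i\nabla_i-D_i\nabla_i,\qquad\nabla_iD_i=D_i\nabla_i+\nabla_i.
\end{equation}
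The Poisson identity $\E[\lambda_iT_if\mid Y]=\E[N_if\mid Y]$ gives
\begin{equation}\label{eq:parts}
\begin{gathered}
\E[\phi\,D_if]=\E[\lambda_i\,T_i\phi\,\nabla_if]=\E[f\,D_i^*\phi],\\
\E[\phi\,D_{ij}f]=\E[\lambda_i\lambda_j\,T_iT_j\phi\,\nabla_i\nabla_jf].
\end{gathered}
\end{equation}
For fixed $n$, all functions below are bounded by polynomials in $N$, so all expectations exist.

Call $\omega(Y,N)$ \emph{tame} if $\omega=O(1)$ and $R_i\nabla_i\omega=O(1)$ for all $i$. Then $T_i\omega=O(1)$, so sums and products of tame functions are tame. Examples are uniformly bounded functions of $Y$, the ratios $r_i/\rho_i$, and $\varphi(\brho)-\varphi(\br)$ for uniformly Lipschitz $\varphi$. For the last two, use $0\le\nabla_i\rho_i\le1/\rho_i$.

\begin{lemma}\label{L:calc}
Suppose $f=o(1)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{calc1} $(r_i\wedge1)T_if=o(1)$ and ${\bf 1}_{\{N_i\ge1\}}T_i^{-1}f=o(1)$.
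\item\label{calc2} If also $r_i\nabla_if=o(1)$, then $\hD_if=o(1)$, and $\hD_i^*(\omega f)=o(1)$ for every tame $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\ge2$ we have $(r_i\wedge1)^p\le\lambda_i/R_i^2$. The Poisson identity yields
\[
\E|(r_i\wedge1)T_if|^p\le\E\big[R_i^{-2}N_i|f|^p\big],\qquad
\E\big[{\bf 1}_{\{N_i\ge1\}}|T_i^{-1}f|^p\big]=\E\big[\rho_i^{-2}\lambda_i|f|^p\big],
\]
which proves \ref{calc1}. Next, $\hD_if$ equals $R_i^{-2}N_iT_i^{-1}(r_i\nabla_if)$ on $\{r_i\ge1\}$ and $N_i(f-T_i^{-1}f)$ on $\{r_i<1\}$. It is therefore $o(1)$ by \ref{calc1}. Finally,
\[
\hD_i^*(\omega f)=\frac{N_i-\lambda_i}{R_i}\,\omega f-\frac{\lambda_i}{R_i}\big(T_i\omega\,\nabla_if+f\,\nabla_i\omega\big),
\]
and $\lambda_i/R_i\le r_i\le R_i$.
\end{proof}

\begin{lemma}\label{L:small}
For all $i,j$, each of the following is $o(1)$:
\[
u,\quad r_i\nabla_ig,\quad r_ir_j\nabla_i\nabla_jg,\quad\hD_ig,\quad r_j\hD_i\nabla_jg,\quad\frac{D_{ij}g}{R_iR_j},\quad D_ig-\lambda_i\nabla_ig.
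\]
\end{lemma}

\begin{proof}
For bounded continuous $f$ we have $\|u\|_2\le\|f(N/n)-\eta(Y)\|_2\to\|f(Y)-\eta(Y)\|_2$. The limit can be made arbitrarily small, so $u=o(1)$.

Write $\langle\cdot\rangle=\E[\,\cdot\mid N]$ and $\xi_i=\lambda_i/\rho_i^2-1$, so that $\rho_i\xi_i=O(1)$. Since $\lambda_i\pi_\nu(\lambda)=(\nu_i+1)\pi_{\nu+e_i}(\lambda)$, the definition of $g$ gives
\[
\langle u\rangle=\langle(1+\xi_i)T_iu\rangle=\langle(1+\xi_i)(1+\xi_j)T_iT_ju\rangle=0,
\]
also when $i=j$. Differences of shifts of $u$ are functions of $N$ alone. Taking alternating sums, we thus obtain
\begin{align*}
-\nabla_ig&=\langle\xi_iu\rangle+\langle\xi_i\rangle(T_iu-u),\\
-\nabla_i\nabla_jg&=\langle\xi_i\rangle T_i\nabla_jg+\langle\xi_j\rangle T_j\nabla_ig+\langle\xi_i\xi_ju\rangle+\langle\xi_i\xi_j\rangle(T_iT_ju-u).
\end{align*}
Here $R_i\langle\xi_i\rangle$ and $R_iR_j\langle\xi_i\xi_j\rangle$ are $O(1)$, while $R_i\langle\xi_iu\rangle$ and $R_iR_j\langle\xi_i\xi_ju\rangle$ are $o(1)$. Multiply the first identity by $r_i=(r_i\wedge1)R_i$ and the second by $r_ir_j$. Lemma~\ref{L:calc}\ref{calc1} then gives the second claim, and after it the third.

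The next three claims follow by applying Lemma~\ref{L:calc}\ref{calc2} in turn to $u$, $r_j\nabla_jg$ and $\hD_jg$, with \eqref{eq:alg} used in the last case. On $\{r_i<1\}$, both $D_ig$ and $\lambda_i\nabla_ig$ are $o(1)$. On $\{r_i\ge1\}$, their difference is $(N_i-\lambda_i)\nabla_ig-r_i\hD_i\nabla_ig=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{T:orthant}}\label{A:orthant}

Put $\mu_t=(\mu^1_t+\mu^2_t)/2$ and write $(\mu^1_t-\mu^2_t)/2=\eta_t\,\mu_t$ with $|\eta_t|\le1$. Apply Appendix~\ref{A:poisson} to $(\mu_t,\eta_t)$ and let $F_n(t)=\E[g^2]$. Then $F_n=\sum_\nu d_\nu^2/m_\nu$, where $0/0=0$ and
\[
m_\nu(t)=\int\pi_\nu(ny)\,\mu_t(\d y),\qquad d_\nu(t)=\int\pi_\nu(ny)\,\eta_t(y)\,\mu_t(\d y).
\]
These functions are $C^1$, we have $|d_\nu|\le m_\nu$, and $\sum_\nu(|d_\nu'|+|m_\nu'|)$ is bounded for fixed $n$. At every $t>0$, the derivative of $d_\nu^2/m_\nu$ is $2g(\nu)d_\nu'-g(\nu)^2m_\nu'$. This includes the zeros of $m_\nu$, since $m_\nu'=0$ there and $0\le d_\nu^2/m_\nu\le m_\nu$. Using $F_n(0)=0$ and $\sum_\nu\pi_\nu=1$, we get $F_n(t)=\int_0^t\Phi_n(s)\,\d s$ with
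\[
\Phi_n(t)=-\int\sum_\nu\big(g(\nu)-\eta_t(y)\big)^2\,\Hcal[\pi_\nu(n\,\cdot)](y)\,\mu_t(\d y).
\]
We will prove that for each $t$,
\begin{equation}\label{eq:flux}
\Phi_n(t)\le o(1).
\end{equation}
By our convention this includes an upper bound that is uniform in $n$ and $t$. Since $u=o(1)$, Fatou's lemma then gives $\int\eta_t^2\,\d\mu_t=\lim_nF_n(t)\le0$, which proves the theorem.

Fix $t$. In the variable $\lambda=ny$, the operator $\Hcal$ keeps its form, with $v(s)$ and $\kappa(s)$ replaced by $\sqrt n\,v(s/\sqrt n)$ and $\sqrt n\,\kappa(s/\sqrt n)$. These functions are again $L$-Lipschitz and satisfy \eqref{eq:off}, and we denote them by $v$ and $\kappa$ from now on. Their values need not be $O(1)$. Since $\partial_i\sum_\nu f(\nu)\pi_\nu=\sum_\nu\nabla_if(\nu)\pi_\nu$, we obtain $\Phi_n$ by replacing each $\partial_i$ in $\Hcal$ with $\nabla_i$, applying the result to $-u^2$, and taking expectations. We estimate the resulting terms separately.

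\paragraph{The drift terms.}
The term $-\beta\lambda_i\partial_i$ contributes $\beta\,\E[D_i(u^2)]\le2\beta\,\E[uD_ig]=0$. For the other drift term put $\kappa=\kappa_i(\br)$ and $\varepsilon=\kappa_i(\brho)-\kappa=O(1)$. As $\E[u\,\kappa_i(\brho)^2\nabla_ig]=0$, its contribution is
\begin{align*}
-\E[\kappa^2\nabla_i(u^2)]&=\E\big[-(\kappa\nabla_ig)^2+2(2\kappa\varepsilon+\varepsilon^2)u\nabla_ig\big]\\
&\le4\,\E\big[\varepsilon^2(u^2+|u|)\big]=o(1).
\end{align*}

\paragraph{The diffusion terms.}
Fix the index $k$ in the second order part of $\Hcal$. From here on, $r,\rho,T,\nabla,D,\hD,\hD^*$ without subscript refer to coordinate $k$, and sums over $i,j$ exclude $k$. Put
\[
\theta=v_{kk}(\br),\qquad\bar\theta=v_{kk}(\brho),\qquad\psi_j=\Psi_j(\br),\qquad\bar\psi_j=\Psi_j(\brho),
\]
where $\Psi_j(s)=v_{jk}(s)/s_j$, with $\Psi_j(s)=0$ if $s_j=0$. By \eqref{eq:off},
\begin{equation}\label{eq:psi}
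|\psi_j|\le L,\qquad r_j|\psi_j|\le Lr,\qquad R_j|\psi_j|\le L(r\vee1).
\end{equation}
The identity $s_j(\Psi_j(s)-\Psi_j(s'))=v_{jk}(s)-v_{jk}(s')-(s_j-s_j')\Psi_j(s')$ and symmetry show that $(s_j\vee s_j')|\Psi_j(s)-\Psi_j(s')|\le2L\|s-s'\|$. Hence
\[
\varepsilon_0=\bar\theta-\theta\qquad\text{and}\qquad\varepsilon_j=R_j(\bar\psi_j-\psi_j)
\]
are tame. Define
\[
U=\sum_j\psi_jD_j,\qquad U_2=\sum_{i,j}\psi_i\psi_jD_{ij},\qquad\Xi=\sum_j\psi_j\lambda_j\nabla_jg,
\]
and
\[
P=\begin{cases}r\nabla,&r<2,\\ \frac12(r\nabla+D/r),&r\ge2,\end{cases}
\qquad\quad\bar P=\frac{N_k\nabla+D}{2\rho}.
\]
By \eqref{eq:parts}, the contribution to $\Phi_n$ is $-\E[\Lcal(u^2)]$, where
\[
\Lcal=\tfrac12\theta^2D\nabla+\theta\,UP+\tfrac12U_2.
\]
We compare $\Lcal$ with
\[
\bar\Lcal=\tfrac12\bar\theta^2D\nabla+\sum_j\bar\theta\bar\psi_jD_j\bar P+\tfrac12\sum_{i,j}\bar\psi_i\bar\psi_jD_{ij}.
\]
Since $\bar\Lcal g$ is a function of $N$ alone, $\E[u\bar\Lcal g]=0$. It thus suffices to show that
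\begin{equation}\label{eq:goal}
\E\big[2u\bar\Lcal g-\Lcal(u^2)\big]\le o(1).
\end{equation}
We do this separately on $\{r<2\}$ and $\{r\ge2\}$, and leave the indicator of the event implicit in all expectations and estimates. It is a function of $Y$, so \eqref{eq:parts} still applies.

Two identities are common to both cases. First,
\begin{equation}\label{eq:diag}
\tfrac12\theta^2\big(D\nabla(u^2)-2uD\nabla g\big)=\Dcal:=\tfrac12\theta^2N_k\big((\nabla g)^2+(T^{-1}\nabla g)^2\big).
\end{equation}
Second, for any two indices $l,l'$, equal or not,
\begin{equation}\label{eq:square}
\nabla_l\nabla_{l'}(u^2)=2\nabla_lg\,\nabla_{l'}g-(\nabla_l\nabla_{l'}g)^2+2\,T_lT_{l'}u\;\nabla_l\nabla_{l'}g.
\end{equation}
Together with \eqref{eq:parts}, \eqref{eq:psi} and Lemma~\ref{L:small}, this gives
\begin{equation}\label{eq:tang}
\tfrac12\E\big[U_2(u^2)-2uU_2g\big]=\E[\Xi^2]+o(1).
\end{equation}

\paragraph{The case $r<2$.}
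Here $N_k=O(1)$, and $R_j\psi_j$ and $R_j\bar\psi_j$ are tame by \eqref{eq:psi}. Thus $U_2g$ and $\sum\bar\psi_i\bar\psi_jD_{ij}g$ are $o(1)$. By \eqref{eq:tang}, the last terms of $\Lcal$ and $\bar\Lcal$ contribute at most $o(1)$ to \eqref{eq:goal}.

By \eqref{eq:diag} and the bound $|\theta D\nabla g|\le2\sqrt{N_k\Dcal}$, the first terms contribute
\[
\E\big[-\Dcal+(2\theta\varepsilon_0+\varepsilon_0^2)\,uD\nabla g\big]\le-\E[\Dcal]+o(1)\big(1+\E[\Dcal]^{1/2}\big).
\]
The middle term of $\bar\Lcal$ contributes
\[
2\sum_j\E\Big[\theta\bar Pg\;\hD_j^*(R_j\bar\psi_ju)+\bar Pg\;\hD_j^*(\varepsilon_0R_j\bar\psi_ju)\Big].
\]
This is at most $o(1)(1+\E[\Dcal]^{1/2})$ by Lemma~\ref{L:calc}\ref{calc2}, because $(\theta\bar Pg)^2\le\Dcal$ and $\bar Pg=O(1)$.

With $S=\sum_j\psi_j(N_j-\lambda_j)=O(1)$, the middle term of $\Lcal$ contributes
\[
-\E\big[S\,\theta r\nabla(u^2)\big]=-\E\big[\theta r\nabla g\cdot S\,(u+Tu)\big].
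\]
The Poisson identity gives $\E[(\theta r\nabla g)^2]\le2\,\E[\Dcal]$, and $Su=o(1)$. By \eqref{eq:psi} we have $\E[S^4\mid Y]\le C\sum_j\psi_j^4(\lambda_j+\lambda_j^2)\le Cr^2$. The conditional Cauchy--Schwarz inequality then yields
\[
\E[(S\,Tu)^2]\le C\,\E[r^2(Tu)^4]^{1/2}=C\,\E[N_ku^4]^{1/2}=o(1).
\]
Altogether, the left side of \eqref{eq:goal} is at most $-\E[\Dcal]+o(1)(1+\E[\Dcal]^{1/2})\le o(1)$.

\paragraph{The case $r\ge2$: dissipation.}
Now $\hD=D/r$. Put
\[
\zeta^+=\theta r\nabla g,\qquad\zeta^-=\theta Dg/r,\qquad Q=(\zeta^++\Xi)^2+(\zeta^-+\Xi)^2.
\]
By \eqref{eq:psi} and Lemma~\ref{L:small},
\begin{equation}\label{eq:Xi}
\Xi/r=o(1),\qquad Ug-\Xi=o(1).
\end{equation}
The Poisson identity shows that $\E[\Dcal]=\frac12\E[\theta^2(N_k+r^2)(\nabla g)^2]$ and that $\E[(\zeta^-)^2]=\E[\theta^2(N_k+1)(\nabla g)^2]$. Hence
\begin{equation}\label{eq:ED}
\E[\Dcal]=\tfrac12\E\big[(\zeta^+)^2+(\zeta^-)^2-(\zeta^+/r)^2\big].
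\end{equation}
For $j\ne k$ and $H=\nabla\nabla_jg$, equations \eqref{eq:parts} and \eqref{eq:square} give, conditionally on $Y$,
\begin{align*}
\E\big[D_jD(u^2)-2uD_jDg\mid Y\big]&=r^2\lambda_j\,\E\big[2\nabla g\,\nabla_jg-H^2\mid Y\big],\\
\E\big[D_j\nabla(u^2)-2uD_j\nabla g\mid Y\big]&=\lambda_j\,\E\big[2\nabla g\,\nabla_jg+2H\nabla g+H^2\mid Y\big].
\end{align*}
The second line uses $TT_ju-T_ju=\nabla g+H$. In the combination that defines $P$, the terms $H^2$ cancel. Since $\nabla_jg+H=T\nabla_jg$, we obtain
\begin{equation}\label{eq:cross}
\E\big[\theta\big(UP(u^2)-2u\,UPg\big)\big]=\E\big[\zeta^+(\Xi+T\Xi)\big]=\E\big[(\zeta^++\zeta^-)\Xi\big].
\end{equation}
By \eqref{eq:Xi} and $r\ge2$, we have $(\zeta^+/r)^2\le Q/2+o(1)$. Adding \eqref{eq:tang}, \eqref{eq:ED} and \eqref{eq:cross} therefore yields
\begin{equation}\label{eq:diss}
\E\big[\Lcal(u^2)-2u\Lcal g\big]=\tfrac12\E\big[Q-(\zeta^+/r)^2\big]+o(1)\ge\tfrac14\E[Q]-o(1).
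\end{equation}

\paragraph{The case $r\ge2$: the commutator.}
We claim that
\begin{equation}\label{eq:comm}
\big|\E[u(\bar\Lcal-\Lcal)g]\big|\le o(1)\big(1+\E[Q]^{1/2}\big).
\end{equation}
Call $Z$ \emph{controlled} if $|Z|\le O(1)(1+\sqrt Q)$. The expectation of the product of a controlled variable and an $o(1)$ variable obeys the bound in \eqref{eq:comm}. By \eqref{eq:parts} and Lemma~\ref{L:calc}\ref{calc2}, so does
\begin{equation}\label{eq:type}
\E[u\,\omega\hD_lZ]=\E[Z\,\hD_l^*(\omega u)]
\end{equation}
for any index $l$, tame $\omega$ and controlled $Z$.

A calculation using \eqref{eq:alg} and $N_k=\rho^2-1$ gives
\begin{equation}\label{eq:PP}
r(\bar P-P)=\omega_1\nabla+\omega_2\hD\nabla,
\end{equation}
with the tame coefficients
\[
\omega_1=\frac{1-(\rho-r)^2}{2}-\frac r\rho,\qquad\omega_2=\frac{r(\rho-r)}{2\rho}.
\]
As $r(P-\hD)=\frac12(r^2\nabla-D)$, Lemma~\ref{L:small} shows that $r(\bar P-\hD)g$ and $\bar Pg$ are $o(1)$, and hence controlled. By \eqref{eq:Xi}, the variables $\zeta^\pm/r$, $\zeta^++Ug$ and $\theta Pg+Ug$ are controlled. So is $\theta\bar Pg+Ug$, because \eqref{eq:PP} and \eqref{eq:alg} give
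\[
\theta(\bar P-P)g=\frac{\omega_1}{r}\,\frac{\zeta^+}{r}+\omega_2\Big(\frac{N_k}{r^2}\,\frac{\zeta^+}{r}-\frac{\zeta^-}{r}\Big).
\]
Write $U=r\sum_j\alpha_j\hD_j$, where $\alpha_j=R_j\psi_j/r$ is a function of $Y$ bounded by $L$. Substituting $\bar\theta=\theta+\varepsilon_0$ and $\bar\psi_j=\psi_j+\varepsilon_j/R_j$, we find
\begin{align*}
(\bar\Lcal-\Lcal)g={}&\varepsilon_0\hD(\zeta^++Ug)+\sum_j\varepsilon_j\hD_j(\theta\bar Pg+Ug)\\
&+\sum_j\varepsilon_0\varepsilon_j\hD_j\bar Pg+\sum_j\varepsilon_0\alpha_j\hD_j\big[r(\bar P-\hD)g\big]\\
&+\tfrac12\varepsilon_0^2D\nabla g-\sum_j\varepsilon_j\psi_j\hD_jg+\tfrac12\sum_{i,j}\varepsilon_i\varepsilon_j\frac{D_{ij}g}{R_iR_j}\\
&+\sum_j\alpha_j\hD_j\big[r\theta(\bar P-P)g\big].
\end{align*}
The first two lines lead to expectations of the form \eqref{eq:type}. The third line is $o(1)$ by Lemma~\ref{L:small}. For the last line put $f_j=\hD_j^*(\alpha_ju)$. By \eqref{eq:PP} and two summations by parts, its $j$th term contributes
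\[
\E\Big[\frac{\zeta^+}{r}\Big(\omega_1f_j+\hD^*(\omega_2f_j)\Big)\Big].
\]
Lemmas~\ref{L:calc}\ref{calc2} and~\ref{L:small} show that $f_j$ and $r\nabla f_j=\hD_j^*(\alpha_j\,r\nabla g)$ are $o(1)$. A further application of Lemma~\ref{L:calc}\ref{calc2} gives $\hD^*(\omega_2f_j)=o(1)$. Since $\zeta^+/r$ is controlled, \eqref{eq:comm} follows.

By \eqref{eq:diss} and \eqref{eq:comm}, the left side of \eqref{eq:goal} is at most
\[
-\tfrac14\E[Q]+o(1)\big(1+\E[Q]^{1/2}\big)\le o(1).
\]
This establishes \eqref{eq:flux}, and with it Theorem~\ref{T:orthant}.

\section{Proof of Theorem~\ref{T:main}}\label{A:main}

We first reduce the problem near a regular point $x_0$ to Theorem~\ref{T:orthant}, and then piece the local results together. If $\dim M=0$, then $x_0$ is isolated in $E$ and a solution starting there is constant. We may thus assume $\dim M\ge1$ and $w\ne0$.

Choose a basis $\ell_1,\dots,\ell_d$ of $\R^d$ with $\ell_i^\top w>0$, put $m=k+d$, and add the inactive constraints
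\[
p_{k+i}(x)=1+\ell_i^\top(x-x_0),\qquad i=1,\dots,d.
\]
After shrinking $O$, these are bounded below by $1/2$, and \ref{R1}--\ref{R3} hold for all of $p=(p_1,\dots,p_m)$. Note that $x$ is an affine function of $p(x)$. With $\gamma_i=h_i^\top\nabla p_i$ and $c_{ii}=0$, we have
\[
\Gamma(p_i,p_j)=\delta_{ij}\gamma_ip_i+c_{ij}p_ip_j\quad\text{on }M.
\]
Use a chart to identify a neighborhood of $x_0$ in $M$ with the open unit ball $V$ of $\R^{\dim M}$, and $x_0$ with its center. By \ref{R1} we can arrange that $\partial_wp_i\ge c_0>0$ on $V$ for all $i$. Let $K=\{x\in E\cap V:\|x\|\le1/2\}$, which is a compact neighborhood of $x_0$ in $E$, and define
\begin{align*}
\Theta&=\{(x,s)\in V\times\R^m:s_i^2\le p_i(x)\text{ for all }i\},\\
\Theta_0&=\{(x,s)\in K\times\R^m:s_i^2=p_i(x)\text{ for all }i\}.
\end{align*}

We use two standard facts about square roots of positive semidefinite matrices. The first is $\|A^{1/2}-B^{1/2}\|\le\|A-B\|^{1/2}$ in operator norm. The second is the theorem of Freidlin and of Phillips and Sarason: a $C^2$ map $\R\to\S^l_+$ with bounded second derivative has a Lipschitz square root, with a constant that depends only on $l$ and that bound \citep[Theorem~5.2.3]{SV}.

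\begin{lemma}\label{L:root}
Let $A:V\times\R^m\to\S^l$ be smooth, and positive semidefinite on $\Theta$. Then
\[
\|A(x,s)^{1/2}-A(x',s')^{1/2}\|\le C\|s-s'\|\quad\text{for all }(x,s),(x',s')\in\Theta_0.
\]
\end{lemma}

\begin{proof}
Let $\delta=\|s-s'\|$. The added constraints ensure that $\|x-x'\|\le C\delta$. Since $\Theta_0$ is compact, we may assume $0<\delta\le\delta_0/2$ for a small constant $\delta_0$. For $|t|\le\delta_0$ put
\[
x(t)=x+t(x'-x)/\delta,\qquad s(t)=s+t(s'-s)/\delta.
\]
For small $\delta_0$ we have $\|x(t)\|\le2/3$. The function $p_i(x(t))-s_i(t)^2$ vanishes at $t=0$ and $t=\delta$, and its second derivative is uniformly bounded. It is therefore at least $-C_1(t^2+\delta^2)$ for some constant $C_1$. We correct the line by setting
\[
z(t)=x(t)+c_0^{-1}C_1(t^2+\delta^2)\,w.
\]
After decreasing $\delta_0$ we have $\|z(t)\|\le3/4$, and then $(z(t),s(t))\in\Theta$. Hence $B(t)=A(z(t),s(t))$ is positive semidefinite on $[-\delta_0,\delta_0]$, with uniformly bounded $C^2$ norm. Multiply $B$ by a fixed nonnegative cutoff function equal to one on $[-\delta_0/2,\delta_0/2]$. The second fact above gives $\|B(\delta)^{1/2}-B(0)^{1/2}\|\le C\delta$. Since $B(0)$ and $B(\delta)$ are within $C\delta^2$ of $A(x,s)$ and $A(x',s')$, respectively, the first fact completes the proof.
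\end{proof}

Choose $\chi\in C_c^\infty(O)$ with $0\le\chi\le1$, $\chi=1$ near $x_0$, and $E\cap\operatorname{supp}\chi\subseteq K$.

\begin{lemma}\label{L:local}
Two continuous $K$-valued solutions of the martingale problem for $\chi\Gcal$ with the same initial law have the same law.
\end{lemma}

\begin{proof}
Define $A_{ij}(x,s)=\chi(x)(\delta_{ij}\gamma_i(x)+c_{ij}(x)s_is_j)$. If $(x,s)\in\Theta$ and all $p_i(x)>0$, then $\gamma_i(x)\ge0$ and
\[
A(x,s)=\chi\Big(\frac{s_i}{p_i}\,\Gamma(p_i,p_j)\,\frac{s_j}{p_j}\Big)_{i,j}+\chi\Diag\Big(\Big(1-\frac{s_i^2}{p_i}\Big)\gamma_i\Big)\in\S^m_+.
\]
Replacing $x$ by $x+\varepsilon w$ and letting $\varepsilon\downarrow0$ shows that $A\in\S^m_+$ on all of $\Theta$. By \ref{R3}, the functions $\chi\Gcal p_i+\beta p_i$ are nonnegative on $\Theta$. For $s=\sqrt{p(x)}$ with $x\in K$, set
\[
v(s)=A(x,s)^{1/2},\qquad\kappa_i(s)=\big(\chi\Gcal p_i+\beta p_i\big)(x)^{1/2}.
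\]
These are Lipschitz functions of $s$ by Lemma~\ref{L:root}.

Changing the sign of $s_j$ conjugates $A(x,s)$ by the reflection in the $j$th coordinate. It thus changes the sign of the entries $(j,l)$, $l\ne j$, of the square root. Applying Lemma~\ref{L:root} to these two points of $\Theta_0$ gives $|v_{jl}(s)|\le Cs_j$. As $v$ is symmetric, \eqref{eq:off} holds for some $L$. Extend all these functions to Lipschitz functions on $\R^m_+$, and truncate each off-diagonal entry $v_{jl}$ at $\pm L\min(s_j,s_l)$. The resulting operator $\Hcal$ is as in Theorem~\ref{T:orthant}, and the chain rule gives
\[
\chi\,\Gcal(f\circ p)=(\Hcal f)\circ p\quad\text{on }K.
\]
Since $p$ is injective, Theorem~\ref{T:orthant} shows that the initial law of a $K$-valued solution determines its one-dimensional marginals. This holds for every initial law, so the finite-dimensional marginals are determined as well \citep[Theorem~4.4.2]{EK}.
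\end{proof}

Now let $X$ solve \eqref{eq:SDE} with $\chi(X_0)=1$, and put
\[
\vartheta_t=\inf\Big\{s:\int_0^s\frac{\d s'}{\chi(X_{s'})}>t\Big\}\wedge\inf\{s:\chi(X_s)=0\}.
\]
Then $\vartheta_t=\int_0^t\chi(X_{\vartheta_s})\,\d s\le t$. By optional stopping, $(X_{\vartheta_t})$ is a $K$-valued solution of the martingale problem for $\chi\Gcal$. It agrees with $X$ until $X$ leaves $\{\chi=1\}$.

Call an open ball $B\subseteq\R^d$ \emph{good} if, for each $x\in E\cap B$, all solutions starting from $x$ have the same law when stopped on leaving $B$. By Lemma~\ref{L:local} and the time change, every regular point is the center of a good ball. For $x\in E$, let $\varrho(x)$ be the supremum of the radii, at most one, of good balls centered at $x$, or zero if there are none. A ball contained in a good ball is good. Thus $\varrho$ is $1$-Lipschitz, and it is positive outside $\Sigma$. On the canonical path space define $\tau_0=0$ and
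\[
\tau_{j+1}=\inf\big\{t\ge\tau_j:\|X_t-X_{\tau_j}\|\ge\varrho(X_{\tau_j})/2\big\}.
\]
Under the law of a solution, on $\{\tau_j<\infty\}$, the conditional law of $X_{\tau_j+\cdot}$ given the past is almost surely the law of a solution starting from $X_{\tau_j}$; see \citet[Section~6.1]{SV}. By induction, the initial law determines the law of $X$ stopped at $\tau_j$ for every $j$. If $\tau_\infty=\lim_j\tau_j$ is finite, continuity of paths forces $\varrho(X_{\tau_\infty})=0$, so that $X_{\tau_\infty}\in\Sigma$. Hence $\tau_\infty$ is no smaller than the hitting time of $\Sigma$, and the theorem follows.

\section{Proof of Theorem~\ref{T:semi}}\label{A:semi}

Fix $x_0\in E$ and let $p_1,\dots,p_k$ be the elements of $\Pcal$ that vanish at $x_0$. The others can be ignored near $x_0$. Condition \ref{R3} holds near $x_0$ because $\Gcal p_i(x_0)>0$. By (G2) and (A1), there are polynomial vectors $h_i$ with $a\nabla p_i=p_ih_i$ on $M$. It remains to prove \ref{R1} and the second part of \ref{R2}, after removing redundant constraints.

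By (G1), the elements of $\Qcal$ can be completed by functions $z$ to an analytic coordinate system near $x_0$. By (A2), on $M$ we have
\[
\Gcal f=\tfrac12\tr(\widetilde a\,\nabla_z^2f)+\widetilde b^\top\nabla_zf,\qquad\Gamma(f,g)=\nabla_zf^\top\widetilde a\,\nabla_zg,\qquad\widetilde a\,\nabla_zp_i=p_i\widetilde h_i,
\]
with analytic $\widetilde a$, $\widetilde b$ and $\widetilde h_i$. Taking the divergence of the last identity and evaluating at $x_0$ gives
\begin{equation}\label{eq:fichera}
\big(2\widetilde b-\dv\widetilde a+\widetilde h_i\big)^\top\nabla_zp_i=2\,\Gcal p_i>0\quad\text{at }x_0.
\end{equation}
In particular, $\nabla_zp_i(x_0)\ne0$. Each $p_i$ can therefore serve as a coordinate on $M$, and is a prime element of the ring of analytic germs on $M$ at $x_0$.

Suppose $p_i=fp_j$ in this ring for some $i\ne j$. Then $\Gcal p_i(x_0)=f(x_0)\,\Gcal p_j(x_0)$, so $f(x_0)>0$, and the constraint $p_i$ is redundant near $x_0$. After removing such constraints one at a time, no $p_j$ divides another $p_i$. As $\Gamma(p_i,p_j)$ is divisible by both primes, it equals $c_{ij}p_ip_j$ for an analytic germ $c_{ij}$. This proves \ref{R2}.

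It also follows that $\widetilde h_j^\top\nabla_zp_i=c_{ij}p_i$, which vanishes at $x_0$, for $j\ne i$. By \eqref{eq:fichera}, the vector
\[
w=\Big(2\widetilde b-\dv\widetilde a+\sum_j\widetilde h_j\Big)(x_0)
\]
satisfies $w^\top\nabla_zp_i(x_0)=2\,\Gcal p_i(x_0)>0$ for all $i$. This is \ref{R1}, so $x_0$ is regular. Uniqueness now follows from Theorem~\ref{T:main}, and existence is \citet[Theorem~5.3]{FL}.

\end{document}
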